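\documentclass[10pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amscd}
\usepackage{theorem}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{them}[prop]{Theorem}
\theorembodyfont{\upshape}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newenvironment{pf}{\begin{trivlist}\item[]{\sc Proof.}}%
            {\nolinebreak $\Box$ \end{trivlist}}

\newcommand{\toto}{\rightrightarrows}
\newcommand{\com}{^{\scriptscriptstyle\bullet}}
\newcommand{\lcom}{_{\scriptscriptstyle\bullet}}
\newcommand{\XX}{{\mathfrak X}}
\newcommand{\RR}{{\mathfrak R}}
\newcommand{\GG}{{\mathfrak G}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\del}{\partial}
\newcommand{\dlog}{\mathop{\rm dlog}\nolimits}
\newcommand{\Hom}{\mathop{\rm Hom}\nolimits}

\title{Dixmier-Douady Classes without Hypercoverings}
\author{Claude}
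\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
We give a short proof of the theorem of Behrend and Xu that the
pseudo-curvature of an $S^1$-central extension of a Lie groupoid
represents its Dixmier-Douady class in de Rham cohomology. The class of
a gerbe is, by its very definition, the curvature of a connection and
curving with values in an injective resolution. Subtracting these from
a pseudo-connection proves the theorem. We also give a short independent
proof of their existence theorem for extensions with prescribed
pseudo-curvature.
\end{abstract}

\tableofcontents

\section{Introduction}

Giraud \cite{Giraud} attached to every $S^1$-gerbe a cohomology class of
degree two with values in the sheaf of circle-valued functions. The
exponential sequence turns it into an integer class of degree three, the
Dixmier-Douady class. Over a manifold, Brylinski \cite{Brylinski} and
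Murray \cite{Murray} showed that its real image is the class of the
curvature of a connection and curving.

Over a differentiable stack, connections and curvings need not exist.
Behrend and Xu \cite{BX} therefore present the gerbe by a central
extension $\pi:R_1\to X_1$ of a Lie groupoid $X_1\toto X_0$, and allow any
pair consisting of a connection form $\theta$ on the circle bundle $\pi$
and a 2-form $B$ on $X_0$. The total differential of such a
\emph{pseudo-connection} comes from a de Rham 3-cocycle of $X\lcom$, its
\emph{pseudo-curvature}. Their main theorem \cite[\S4.4]{BX} says that this
cocycle represents the real Dixmier-Douady class.

The original proof replaces $X\lcom$ by a hypercovering, the 1-coskeleton
of $R\lcom$. It constructs a \v{C}ech cocycle there, identifies the class
of that cocycle with Giraud's class, and compares its logarithmic
derivative with the pseudo-curvature by a calculation with forms.
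Ginot and Sti\'enon \cite{GS} take another route, through principal
2-group bundles and their universal characteristic classes, and also
treat more general extensions. Suzuki \cite{Suzuki} gives a
\v{C}ech-de Rham argument for extensions of Lie groups, and Tu and Xu
\cite[\S3.2]{TX} give the calculation when the bundle $\pi$ is trivial.

Our goal is to prove the theorem in full generality (Theorem~\ref{main})
while working only on $X\lcom$ and $R\lcom$. We need no hypercovering,
2-group or \v{C}ech representative of the gerbe. The point is that
connections and curvings always exist if the de Rham complex is replaced
by an injective resolution of $S^1$. Indeed, to say that a cocycle $z$
of this resolution represents the gerbe is to give a connection $u$ and a
curving $b$ whose curvature is $-z$. We map both pairs $(\theta,B)$ and
$(u,b)$ to an injective resolution of $\rr$. There $\theta$ and $u$
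transform in the same way under $S^1$, so the difference of the pairs
descends to $X\lcom$. It is the required coboundary.

The description of gerbes by injective resolutions is standard
\cite{Giraud,deJong}, and the subtraction is the usual reason why
curvature classes do not depend on the connection. Our contribution is to
notice that this one subtraction also identifies the class. Besides
elementary sheaf theory, we use only the theorems of Giraud and de Rham,
which are needed to state the result. No result of \cite{BX} is used.

The last section is independent of this argument. It treats the main
theorem of \cite[\S5]{BX}, which constructs an extension of an
$s$-connected groupoid from its pseudo-curvature and generalizes work of
Weinstein and Xu \cite{WX}. That theorem is proved in \cite{BX} with Lie
algebroid extensions and the method of characteristics; see Crainic
\cite{Crainic} for a related construction by path spaces. We replace these
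tools by an elementary lemma on flat bundles.

\section{Sheaves and cohomology}

In this section we recall the two maps that occur in the theorem, and
express them by injective resolutions.

\subsection{Groupoid cohomology}

Let $X_1\toto X_0$ be a Lie groupoid and $\XX$ its stack. As in
\cite[\S3.3]{BX}, the manifolds $X_0$ and $X_1$ are Hausdorff and second
countable; the groupoid need not be proper. The product $xy$ is defined
when $t(x)=s(y)$, and $X_p$ is the manifold of composable $p$-tuples.

A \emph{sheaf} is an abelian sheaf on the site of all manifolds
$U\to\XX$, with open coverings. We write $\Gamma(F)$ for the global
sections of $F$. If $u\in F(V)$ and $r:U\to V$ is a map over $\XX$, we
write $u(r)$ for $r^*u\in F(U)$.

The manifolds $X_p$ form a simplicial object of this site. The alternating
sum of the pullbacks by the face maps is denoted by $\del$. Thus
$$\del b=t^*b-s^*b,\qquad (\del u)(x,y)=u(y)-u(xy)+u(x)$$
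for $b\in F(X_0)$ and $u\in F(X_1)$. For a complex of sheaves $(K\com,d)$,
we let $K\com(X\lcom)$ be the total complex of the groups $K^q(X_p)$, with
differential $\delta=\del+(-1)^pd$. The de Rham complex $\Omega\com$ gives
in this way the groups $H^n_{DR}(X\lcom)$.

For an injective sheaf $F$, the sequence
\begin{equation}\label{cech}
0\to\Gamma(F)\to F(X_0)\stackrel{\del}{\to}F(X_1)
\stackrel{\del}{\to}\cdots
\end{equation}
is exact. It is obtained by applying $\Hom(\,\cdot\,,F)$ to the complex of
free abelian sheaves $\zz[X\lcom]\to\zz\to0$, which is exact because
$X_0\to\XX$ has local sections.

We will use the comparison theorem \cite[2.3.7]{Weibel}: a morphism of
sheaves $A\to A'$ extends to a chain map from any resolution of $A$ to any
injective resolution of $A'$, uniquely up to homotopy. Fix an injective
resolution $\rr\to J\com$ of the constant sheaf, and a chain map
$$\psi:\Omega\com\longrightarrow J\com$$
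extending the identity of $\rr$. By \eqref{cech}, the inclusion
$\Gamma(J\com)\to J\com(X\lcom)$ is a quasi-isomorphism, so $J\com(X\lcom)$
computes $H^*(\XX,\rr)$. By de Rham's theorem on each $X_p$, the map $\psi$
induces an isomorphism
\begin{equation}\label{derham}
H^n_{DR}(X\lcom)\stackrel{\sim}{\longrightarrow}
H^n\big(J\com(X\lcom)\big)=H^n(\XX,\rr).
\end{equation}
This is the canonical identification of the two groups.

\begin{lem}[Descent]\label{descent}
Let $M\to\XX$ be a manifold over $\XX$, let $\pi:P\to M$ be a principal
$G$-bundle, and let $F$ be a sheaf. Then $\pi^*:F(M)\to F(P)$ is
injective. Its image consists of the $u$ such that $u(g\cdot r)=u(r)$ for
all smooth $r:U\to P$ and $g:U\to G$.
\end{lem}
\begin{pf}
Injectivity holds because $\pi$ has local sections $\sigma_i$. A pullback
clearly satisfies the condition. Conversely, if $u$ satisfies it, the
$u(\sigma_i)$ agree on overlaps and glue to some $a\in F(M)$. Locally the
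identity of $P$ has the form $g\cdot(\sigma_i\circ\pi)$, so $u=\pi^*a$.
\end{pf}

\subsection{The exponential sequence}

We write the circle $S^1=\rr/\zz$ additively, and use the same symbol for
the sheaf of smooth maps to it. Let $\exp:\Omega^0\to S^1$ be the quotient
map, and define $\dlog:S^1\to\Omega^1$ by $\dlog\circ\exp=d$.

Fix an injective resolution $S^1\to I\com$. The map
$\psi\circ\dlog:S^1\to J^1$ is killed by $d$, and $J^1\to J^2\to\cdots$ is
an injective resolution of the kernel of $d$ on $J^1$. So there are
morphisms
\begin{equation}\label{phi}
\phi:I^q\longrightarrow J^{q+1},\qquad d\phi=\phi d,\qquad
\phi|_{S^1}=\psi\circ\dlog.
\end{equation}
The next lemma is the usual dimension shift. We include the proof to fix
the sign.

\begin{lem}\label{shift}
For a cocycle $z\in\Gamma(I^2)$, the composition
$H^2(\XX,S^1)\to H^3(\XX,\zz)\to H^3(\XX,\rr)$ sends $[z]$ to $-[\phi z]$.
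\end{lem}
\begin{pf}
Give $C^q=J^q\oplus I^q$ the differential
$D(a,v)=(da-(-1)^q\phi v,\,dv)$. By \eqref{phi}, $D^2=0$ and
$D(\psi f,\exp f)=0$ for $f\in\Omega^0$. Hence we have a morphism of short
exact sequences of complexes
$$\begin{CD}
0@>>>\zz@>>>\Omega^0@>{\exp}>>S^1@>>>0\\
@.@VVV@VV{(\psi,\,\exp)}V@VVV\\
0@>>>J\com@>>>C\com@>>>I\com@>>>0.
\end{CD}$$
By naturality, the composition in question is the boundary map of the
lower row. Finally, $D(0,z)=(-\phi z,0)$.
\end{pf}

\section{$S^1$-gerbes and Dixmier-Douady classes}

In this section we read off a connection and curving from the definition
of the class of a gerbe, and deduce the main theorem.

\subsection{$S^1$-central extensions}

\begin{defn}
An \emph{$S^1$-central extension} of $X_1\toto X_0$ is a Lie groupoid
$R_1\toto X_0$ with a morphism $\pi:R\lcom\to X\lcom$ over the identity of
$X_0$, such that $R_1\to X_1$ is a principal $S^1$-bundle and
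$(\lambda\cdot r)(\mu\cdot r')=(\lambda+\mu)\cdot(rr')$.
\end{defn}

We regard $R\lcom$ as a simplicial manifold over $\XX$ by means of $\pi$.
Each $R_p\to X_p$ is a principal $(S^1)^p$-bundle, so Lemma~\ref{descent}
applies to it.

The stack $\RR$ of $R\lcom$ is an $S^1$-gerbe over $\XX$. Its atlas
$X_0\to\RR$ is an object $o$ of $\RR$ over $X_0$, and
$R_1=X_0\times_\RR X_0$. Thus a smooth map $r:U\to R_1$ is an arrow of
$\RR$ from $s(r)^*o$ to $t(r)^*o$, lying over the arrow $\pi(r)$ of $\XX$.
The product $rr'$ is $r$ followed by $r'$, and the action of $S^1$ is
composition with automorphisms.

Let us recall how a gerbe gets its class. A cocycle $z\in\Gamma(I^2)$
defines an $S^1$-gerbe $\GG_z$ over $\XX$:
\begin{itemize}
\item an object over $U$ is a section $b\in I^1(U)$ with $db=-z|_U$;
\item an arrow $b\to b'$ is a section $v\in I^0(U)$ with $dv=b'-b$.
\end{itemize}
Arrows are composed by addition, and the automorphisms of any object form
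the sheaf $\ker(d:I^0\to I^1)=S^1$. Since $I^0$-torsors are trivial,
$\GG_z$ is the gerbe of liftings to $I^0$ of the $I^0/S^1$-torsor of
primitives of $-z$.

\begin{them}[Giraud {\cite[IV.3.4]{Giraud}}]\label{giraud}
The assignment $[z]\mapsto\GG_z$ is a bijection from $H^2(\XX,S^1)$ to the
set of isomorphism classes of $S^1$-gerbes over $\XX$.
\end{them}

The overall sign of this bijection is a convention. Remark~\ref{sign}
checks that ours is the one in \cite{BX}.

\begin{defn}
The \emph{class} of the extension is the element $[z]\in H^2(\XX,S^1)$
such that $\RR\cong\GG_z$. Its image $DD(R)\in H^3(\XX,\zz)$ under the
boundary map is the \emph{Dixmier-Douady class}.
\end{defn}

\begin{prop}\label{taut}
If $[z]$ is the class of the extension, there are $u\in I^0(R_1)$ and
$b\in I^1(X_0)$ such that
\begin{equation}\label{u}
u(\lambda\cdot r)=u(r)+\lambda,\qquad \delta(u+b)=-z
\end{equation}
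for all smooth $r:U\to R_1$ and $\lambda:U\to S^1$. Here $z$ is viewed in
$I^2(X_0)\subset I\com(R\lcom)$.
\end{prop}
\begin{pf}
Choose an isomorphism of $S^1$-gerbes $\RR\to\GG_z$. It sends $o$ to some
$b\in I^1(X_0)$ with $db=-z$. It sends the arrow given by the identity map
of $R_1$ to some $u\in I^0(R_1)$ with $du=t^*b-s^*b=\del b$. By pullback,
it sends any arrow $r$ to $u(r)$. It is the identity on the automorphism
sheaf $S^1$, which gives the first equation. It respects composition, so
$u(rr')=u(r)+u(r')$, that is, $\del u=0$. Hence
$\delta(u+b)=\del u+(\del b-du)+db=-z$.
\end{pf}

The equations $\del u=0$ and $du=\del b$ are exactly those of a connection
and a curving, and $db=-z$ is their curvature.

\begin{rmk}\label{sign}
Suppose that $R_1=X_1\times S^1$, with product
$(x,\lambda)(y,\mu)=(xy,\lambda+\mu+c(x,y))$. The coordinate $\lambda$ is a
section of $S^1\subset I^0$ over $R_1$, and $\delta\lambda=-\pi^*c$. By
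Lemma~\ref{descent}, $u=\lambda+\pi^*a$ for some $a\in I^0(X_1)$. Then
\eqref{u} gives $z=c-\delta(a+b)$. So the class of the extension is $[c]$,
as in \cite[\S1]{BX}.
\end{rmk}

\subsection{Dixmier-Douady classes}

\begin{defn}
A \emph{pseudo-connection} is a sum $\theta+B$, where $B\in\Omega^2(X_0)$
and $\theta\in\Omega^1(R_1)$ is a connection form of the bundle
$R_1\to X_1$. The last condition means that
\begin{equation}\label{theta}
\theta(\lambda\cdot r)=\theta(r)+\dlog\lambda
\end{equation}
for all smooth $r:U\to R_1$ and $\lambda:U\to S^1$.
\end{defn}

By \eqref{theta}, both $\del\theta$ and $d\theta$ satisfy the condition of
Lemma~\ref{descent}. Therefore
$$\delta(\theta+B)=\pi^*(\eta+\omega+\Omega)$$
for unique forms $\eta\in\Omega^1(X_2)$, $\omega\in\Omega^2(X_1)$ and
$\Omega\in\Omega^3(X_0)$. Their sum is the \emph{pseudo-curvature}. It is a
cocycle because $\pi^*$ is injective.

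We can now prove the main theorem.

\begin{them}[Behrend-Xu]\label{main}
Let $R\lcom$ be an $S^1$-central extension of $X\lcom$, and let
$\eta+\omega+\Omega$ be the pseudo-curvature of any pseudo-connection
$\theta+B$. Then the canonical map
$$H^3(\XX,\zz)\longrightarrow H^3(\XX,\rr)\cong H^3_{DR}(X\lcom)$$
sends $DD(R)$ to $[\eta+\omega+\Omega]$. In particular, this de Rham class
does not depend on $\theta+B$.
\end{them}
\begin{pf}
Take $z$, $u$ and $b$ as in Proposition~\ref{taut}. When $r$ is replaced
by $\lambda\cdot r$, the section $\psi\theta(r)$ changes by
$\psi(\dlog\lambda)$ and the section $\phi u(r)$ changes by $\phi\lambda$.
These are equal by \eqref{phi}. So Lemma~\ref{descent} gives
$$\psi\theta-\phi u=\pi^*a,\qquad a\in J^1(X_1).$$
Since $\psi$, $\phi$ and $\pi^*$ commute with $\delta$,
$$\pi^*\delta(a+\psi B-\phi b)
=\psi\,\delta(\theta+B)-\phi\,\delta(u+b)
=\pi^*\big(\psi(\eta+\omega+\Omega)+\phi z\big).$$
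Cancelling $\pi^*$, we find $[\psi(\eta+\omega+\Omega)]=-[\phi z]$ in
$H^3(\XX,\rr)$. The left side is the image of $[\eta+\omega+\Omega]$ under
\eqref{derham}. The right side is the image of $DD(R)$, by
Lemma~\ref{shift}.
\end{pf}

\begin{rmk}
The assumptions that the manifolds are Hausdorff and second countable
served only to make \eqref{derham} bijective. Without them, the proof
still gives the equality in $H^3(\XX,\rr)$, for every pseudo-connection.
\end{rmk}

\section{$S^1$-central extensions with prescribed pseudo-curvature}

Here we go in the opposite direction, from a cocycle to an extension. The
flat bundle $L$ and the associativity argument below are those of
\cite[\S\S5.1--5.2]{BX}, which build on \cite{WX}. What we change is the
proof that $L$ has a horizontal section, which occupies
\cite[\S\S5.3--5.4]{BX}. Our argument is a topological analogue of the
classical use of the seesaw principle to put a group law on a line bundle
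over an abelian variety with its zero section removed; compare
\cite[Ch.~VII]{Serre}.

\subsection{Flat bundles along a submersion}

\begin{lem}\label{flat}
Let $f:Y\to Z$ be a submersion with connected fibers and a section
$\iota$. Let $L$ be a flat $S^1$-bundle over $Y$ which is holonomy free on
each fiber. Then every horizontal section $\sigma_0$ of $\iota^*L$ extends
uniquely to a horizontal section of $L$.
\end{lem}
\begin{pf}
On each fiber, $\sigma_0$ has a unique horizontal extension. Together
these form a section $\sigma$, not yet known to be continuous. Call a
point of $Y$ good if $\sigma$ is smooth and horizontal near it.

Cover $Y$ by charts $U\times V$, where $U$ and $V$ are balls and $f$ is the
projection to $U\subset Z$. In a horizontal trivialization of $L$ over
such a chart, $\sigma(w,v)=h(w)$ for some function $h:U\to S^1$. The point
$(w,v)$ is good if and only if $h$ is constant near $w$. This condition
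does not involve $v$, so the good points are open and closed in each
fiber. If the chart contains $\iota(w)$, then near $w$ the function $h$ is
the coordinate of $\sigma_0$, which is locally constant. So $\iota(w)$ is
good, and hence all points are good.
\end{pf}

\subsection{Construction of the product}

Let $\eta\in\Omega^1(X_2)$ and $\omega\in\Omega^2(X_1)$ form a 3-cocycle,
so that $\del\eta=0$, $d\eta+\del\omega=0$ and $d\omega=0$. Let
$\epsilon:X_0\to X_1$ be the unit map, and put
$\eta_0=\eta(\epsilon,\epsilon)\in\Omega^1(X_0)$. We write $1$ for unit
arrows of $X_1$.

\begin{them}[Behrend-Xu]\label{prescribed}
Assume that $X_1\toto X_0$ has connected $s$-fibers. Let $\pi:R_1\to X_1$
be an $S^1$-bundle with a connection form $\theta$ such that
$d\theta=-\pi^*\omega$. Assume that the connection
$\epsilon^*\theta-\pi^*\eta_0$ on $\epsilon^*R_1$ is holonomy free, and let
$e:X_0\to R_1$ be a horizontal section, so that $\theta(e)=\eta_0$.

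Then $R_1$ has a unique structure of $S^1$-central extension of $X\lcom$
with unit map $e$ for which $\theta$ has pseudo-curvature $\eta+\omega$.
In particular, $[\eta+\omega]$ is an integer class.
\end{them}
\begin{pf}
Let $L\to X_2$ be the $S^1$-bundle
$$L_{(x,y)}=R_{xy}\otimes R_x^{-1}\otimes R_y^{-1},\qquad R_x=\pi^{-1}(x).$$
Its sections are the products $R_x\times R_y\to R_{xy}$ which are
equivariant in each variable. Give $L$ the connection induced by $\theta$,
plus $\eta$. Its curvature is $\del\omega+d\eta=0$. A product is horizontal
if and only if
\begin{equation}\label{hor}
\theta(rr')=\theta(r)+\theta(r')-\eta(x,y)
\end{equation}
for smooth lifts $r,r'$ of $x,y$. This is the equation
$\del\theta=\pi^*\eta$.

Pulling back $\del\eta=0$ along $x\mapsto(x,1,1)$ and $y\mapsto(1,1,y)$
gives $\eta(x,1)=t^*\eta_0$ and $\eta(1,y)=s^*\eta_0$. Since
$\theta(e)=\eta_0$, the rules $re=r$ and $er'=r'$ satisfy \eqref{hor}. They
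are thus horizontal sections of $L$ along $x\mapsto(x,1)$ and
$y\mapsto(1,y)$. Along the units both reduce to $ee=e$.

Consider the submersion $X_2\to X_0$, $(x,y)\mapsto t(x)$, with section
$(\epsilon,\epsilon)$. Its fiber over $w$ is the connected manifold
$t^{-1}(w)\times s^{-1}(w)$. The fundamental group of this fiber is
generated by loops in $t^{-1}(w)\times\{1\}$ and $\{1\}\times s^{-1}(w)$,
where we have just found horizontal sections. So Lemma~\ref{flat} applies,
and there is a unique horizontal product with $ee=e$. As the two factors
are connected, it restricts to the two rules above. Hence $e$ is a unit.

Define $g:X_3\to S^1$ by $(rr')r''=g(x,y,z)\cdot r(r'r'')$, for $r,r',r''$
over $x,y,z$. By \eqref{theta} and \eqref{hor},
$$\dlog g=\eta(y,z)-\eta(xy,z)+\eta(x,yz)-\eta(x,y)=\del\eta=0.$$
For fixed $y$, the triples $(x,y,z)$ form a connected manifold. It contains
$(1,y,1)$, where $g=0$. So the product is associative.

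Finally, let $r$ be a smooth lift of $x$, and choose locally a smooth lift
$r'$ of $x^{-1}$. Then $rr'=\lambda\cdot e$ with $\lambda$ smooth, and
$(-\lambda)\cdot r'$ is a right inverse of $r$. A category in which every
arrow has a right inverse is a groupoid, and we have just seen that
inversion is smooth. Thus $R_1$ is an $S^1$-central extension with
$\delta\theta=\pi^*(\eta+\omega)$. The last assertion follows from
Theorem~\ref{main}.
\end{pf}

\end{document}
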